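# Continuous-time quantum walks for MAX-CUT have provable long-time performance

Claude

*Autonomous unpublished manuscript*

**Abstract.** The long-time performance of continuous-time quantum walks for MAX-CUT has so far been estimated by assuming thermalisation and fitting a density of states. We remove both ingredients in turn. Without thermalisation, we determine the performance on random regular and binomial graphs up to absolute constants, including its dependence on triangles. We also prove that on random regular graphs it stays a fixed fraction below the optimum. With thermalisation, we find the performance on binomial graphs of large degree exactly. The optimal value lies strictly between the large-degree values of depth-one and depth-two QAOA.

## 1 Introduction

Continuous-time quantum walks (CTQWs) were introduced as a computational tool by Farhi and Gutmann [1], and later applied to spin glasses [2] and constraint satisfaction [3]. Banks et al. [4] studied them for MAX-CUT. They assumed the Eigenstate Thermalisation Hypothesis (ETH) and modelled the density of states (DOS) by a Gaussian or an exponentially modified Gaussian (EMG). This gave heuristic predictions in terms of the numbers of edges and triangles.

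Little has been proved about long times. Energy conservation shows that the walk is never worse than random guessing [3, 5], and the same holds for passive initial states [6], but neither argument says how much is gained. Hastings [3] conjectured a quantitative dichotomy: either the walk does well or there are assignments much worse than random. MAX-CUT always has such assignments, so this would give no guarantee here. The guarantees of [7] and the limitations of [8] concern short evolutions.

Sec. 2 introduces the walk and its steady states. In Sec. 3 we bound the performance from both sides without the ETH. The constraints we use, fixed energy and stationarity, are those of the quantum-mechanical bootstrap [9]. In Sec. 4 we adopt the thermal hypothesis of [4] and solve the resulting problem with no model for the DOS. Proofs are in the appendices.

The central message is that the order of magnitude predicted in [4] holds whether or not the walk thermalises, and that thermalisation fixes the constant at a modest value. All evolution is unitary, $\hbar=k_B=1$, and no simulations are used.

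## 2 Introducing steady states

### 2.1 The walk and its gain

Take a graph with $n$ nodes, adjacency matrix $A$, degrees $d_j$, $\kappa_2>0$ edges and $\kappa_3$ triangles. The walk starts in $|+\rangle$ and evolves under
$$H=H_d+\gamma H_p,\qquad H_d=-\sum_iX_i,\qquad H_p=\sum_{i<j}A_{ij}Z_iZ_j,$$
with $\gamma>0$. We call $\mathcal G=-\langle H_p\rangle$ the *gain*. The mean cut is $(\kappa_2+\mathcal G)/2$, and the largest possible gain is $E_*=-\min H_p$. We write $\Lambda=\|A\|$.

A *steady state* is any density operator that commutes with $H$ and has $\langle H\rangle=-n$. The infinite-time average of the walk is one. The Gibbs state of energy $-n$ is another, which we call the *thermal state*. The ETH is used in [4] to identify their gains.

### 2.2 Two constraints

Let $a_i=(Z_i-\mathrm iY_i)/2$, $P_i=a_i^\dagger a_i=(1-X_i)/2$ and $N=\sum_i\langle P_i\rangle$. Note that $[a_i,a_i^\dagger]=X_i$. The first constraint, on the energy, reads
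$$\gamma\mathcal G=2N,\qquad\text{so}\qquad 0\le\mathcal G\le 2n/\gamma.\tag{1}$$

For the second, put $\delta O=\frac{\mathrm i}{2}[H,O]$ and $h_i=\sum_jA_{ij}Z_j$. Then
$$\delta Z_i=-Y_i,\qquad\delta Y_i=Z_i+\gamma h_iX_i,\qquad\delta X_i=-\gamma h_iY_i,\tag{2}$$
and $\langle\delta O\rangle=0$ in a steady state.

We will often use the fact that a real symmetric matrix $M\preceq mI$ satisfies
$$\sum_{j,l}M_{jl}O_j^\dagger O_l\le m\sum_jO_j^\dagger O_j\tag{3}$$
for any operators $O_j$.

## 3 Performance without thermalisation

### 3.1 The predicted order of magnitude is correct

Choose any $c\in[0,1]$ and define
$$W=A-c(\mathbf 1\mathbf 1^T-I),\qquad\lambda=\|W\|+1,\qquad w=\frac1n\sum_jd_j(n-1-d_j).$$

**Result 1.** *For every graph with $w>0$, every $\gamma>0$ and every steady state,*
$$\frac1{50}\,\frac{\gamma w}{1+\gamma^2\lambda^2}\;\le\;\mathcal G\;\le\;\frac52\,\frac{\gamma\lambda^2n}{1+\gamma^2\lambda^2}+cn.\tag{4}$$
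*The same bounds hold for the walk averaged over any time interval of length $T\ge40\lambda n/(\gamma w)$.*

The main obstacle is the large eigenvalue of $A$, whose eigenvector is close to uniform. Bounds involving $\Lambda$ lose a square root of the degree because of it. This mode acts by rotating all spins about the $z$ axis, so we test stationarity on an operator invariant under that rotation. The details are in Appendix A.

Consider the two families studied in [4], taking $c$ to be the edge density. With high probability:

- Random $d$-regular graphs with fixed $d\ge3$ have $w\sim nd$ and $\|W\|\le2\sqrt{d-1}+o(1)$ [10].
- Binomial graphs with fixed edge probability $p$ have $w\sim n^2p(1-p)$ and $\|W\|\sim2\sqrt{np(1-p)}$ [11].

In both cases $\lambda^2$ is within absolute constants of $w/n$, and
$$\frac w2\sim\kappa_*:=\kappa_2-\tfrac12(6\kappa_3)^{2/3}.$$
Apart from the term $cn$, which matters only for $\gamma=O(1/n)$ or $\gamma$ larger than order one, Eq. 4 therefore gives
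$$\mathcal G=\Theta\!\left(\frac{\gamma n\kappa_*}{n+\gamma^2\kappa_*}\right)\tag{5}$$
with absolute constants. For large $\gamma$, Eq. 1 removes the term $cn$.

The Gaussian prediction of [4] is the expression in brackets with $\kappa_2$ in place of $\kappa_*$. At leading order in $n$ the EMG prediction uses $\kappa_2-(3\kappa_3)^{2/3}$, which turns negative for $p>2^{-1/3}$. So triangles do reduce the gain, but with the coefficient appearing in $\kappa_*$.

Since $E_*\le(\lambda+c)n/2$, the choice $\gamma=1/\lambda$ achieves a fixed fraction of the optimal gain on both families. The required $T$ is then an absolute constant.

### 3.2 The weak-coupling limit

For small $\gamma$ the constant can be found exactly.

**Result 2.** *Let $A$ be any non-zero real symmetric matrix with zero diagonal, and put $\kappa_2=\frac12\operatorname{Tr}A^2$. If $\gamma\Lambda\le1/4$, every steady state satisfies*
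$$\left|\frac{\mathcal G}{\gamma\kappa_2/2}-1\right|\le2\gamma\Lambda.$$

The proof is in Appendix B. At bounded degree, as $n\to\infty$ and then $\gamma\to0$, both DOS models give $\mathcal G\approx\gamma\kappa_2$. This is too large by a factor of two. Result 2 covers the thermal state, so the error lies with the DOS models and not with the ETH. The two-level formula of [4] does average to $\gamma\kappa_2/2$ when $\gamma^2\kappa_2\ll1$, whereas Result 2 is uniform in $n$.

### 3.3 Waiting longer does not approach the optimum

**Result 3.** *Let $A_{ij}\in\{0,\pm1\}$ and suppose $\eta=\frac12(E_*/n-1)>0$. For every $\gamma>0$, every steady state satisfies*
$$E_*-\mathcal G\ge\frac{n\eta}{250}\left(\frac\eta\Lambda\right)^9.$$

Appendix C shows that a nearly optimal steady state would need a positive density of spins pointing against their local fields. A round of spin flips would then improve the cut.

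Random $d$-regular graphs with $d\ge3$ have [12]
$$E_*/n\ge\frac d\pi\arcsin\frac{2\sqrt{d-1}}d-o(1),$$
which exceeds $1.1$ for large $n$. Hence $\mathcal G/E_*$ is bounded away from one, uniformly in $n$ and $\gamma$, with a gap depending on $d$. For the Sherrington–Kirkpatrick (SK) model with $\pm1$ couplings, both $\eta$ and $\Lambda$ are of order $\sqrt n$, so the relative gap is an absolute constant.

## 4 Performance with thermalisation

### 4.1 Bounding the temperature

It was observed numerically in [4] that optimised walks nearly always have inverse temperature $\beta<1$. The following inequality explains this for every graph. Write $q=\gamma\mathcal G/n$.

**Result 4.** *For any non-zero real couplings, a Gibbs state with $\beta>0$ and $\langle H\rangle\ge-n$ has $0<q<1$ and*
$$\beta\le\sqrt{\frac{1-q}{1+q}}\;\operatorname{arcsech}q.\tag{6}$$

Appendix D derives this from the Falk–Bruch inequality [13, 14]. The right-hand side decreases with $q$ and is below one for $q\ge0.41$. Together with Result 1, it bounds $\beta$ by an absolute constant on both graph families at $\gamma=1/\lambda$.

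### 4.2 Replacing the density of states

Consider binomial graphs with $\sigma^2=np(1-p)\to\infty$, where $p$ may depend on $n$. Set $\gamma=g/\sigma$. The DOS model will be replaced by a problem for one spin, familiar from the transverse-field SK model [15, 16].

Let $\mu_0$ be the path measure of $\operatorname{Tr}e^{\beta X}$. It is carried by periodic paths $s:[0,\beta]\to\{\pm1\}$, with Lebesgue measure on the ordered flip times. Write $(\cdot,\cdot)$ for the inner product of $L^2[0,\beta]$ and $\|\cdot\|_2$ for the Hilbert–Schmidt norm. For a symmetric kernel $K$, let $\mu_K$ be the probability measure proportional to $e^{g^2(s,Ks)/2}\mu_0$. We require
$$K(\tau,\tau')=\mathbb E_{\mu_K}\,s(\tau)s(\tau').\tag{7}$$

For $\beta g<2$ this equation is a contraction. Its unique solution has the form $K(\tau-\tau')$. Define
$$\phi(\beta,g)=\ln\int e^{g^2(s,Ks)/2}\,d\mu_0-\frac{g^2}4\|K\|_2^2,\qquad\chi=\int_0^\beta K(\tau)\,d\tau.$$

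**Result 5.** *For every $g>0$, the equation $\partial_\beta\phi=1$ has a smallest solution $\beta(g)<2/g$, and $g\chi<0.95$ there. The inverse temperature of the thermal state converges in probability to $\beta(g)$, and*
$$\frac{\mathcal G}{n\sigma}\to\epsilon(g):=\frac g2\int_0^{\beta(g)}K(\tau)^2\,d\tau.\tag{8}$$
*The same holds for the SK model with standard Gaussian couplings and $\sigma=\sqrt n$.*

The proof is in Appendix E. The condition $g\chi<1$ is the criterion of Miller and Huse [15] for the paramagnetic phase. Thus no choice of $\gamma$ takes the thermal state into the spin glass.

That $\phi$ is the free energy was proved for $\beta g<1$ by Leschke et al. [16]. Manai and Warzel [17] treated a self-overlap-corrected model up to its transition. We need the identity whenever $\beta g<2$ and $g\chi<1$, and include a second-moment proof as a tool. The new step is to show, using Eq. 6, that the walk always lies in this region. Related questions about effective temperatures have been studied numerically in two dimensions [18] and approximately for $p$-spin glasses [19].

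### 4.3 The best choice of coupling

**Result 6.** *The function in Eq. 8 satisfies $|\epsilon(g)-g/4|\le g^2$ for $g<1/8$, and $1-2/g\le g\,\epsilon(g)\le1$ for all $g$. Moreover,*
$$0.32<\sup_{g>0}\epsilon(g)<0.407.$$

The proof is in Appendix F. In the same units, the Quantum Approximate Optimisation Algorithm (QAOA) achieves $0.3033$ at depth one and $0.4075$ at depth two. These values hold for the SK model and for regular graphs of large degree and girth [20, 21]. The optimum is the Parisi constant $0.763\ldots$ [22].

A thermalised walk with the best $\gamma$ therefore beats one layer of QAOA on the SK model and loses to two. It attains less than $54\%$ of the optimal gain.

## 5 Conclusion

We have replaced the heuristic performance estimates of [4] by proved statements. Energy conservation and stationarity alone fix the order of the gain, its dependence on triangles and its weak-coupling constant. They also keep the walk away from the optimum. If the walk thermalises, its gain on binomial graphs of large degree is given exactly by Eq. 8.

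We have not proved thermalisation. Results 1–3 concern the actual time-averaged walk, while Results 4–6 concern Gibbs states. The constants in Results 1 and 3 are far from sharp, and Result 3 gives no uniform gap for dense unsigned graphs. An analogue of Result 5 at fixed degree, and bounds for multi-stage walks, remain open.

## A Details for the two-sided bound

### A.1 The upper bound

With $M=\sum_iZ_i$ we have $H_p=\frac12Z^TWZ+\frac c2(M^2-n)$. By Cauchy–Schwarz and Eq. 3,
$$\tfrac12|\langle Z^TWZ\rangle|=\Big|\operatorname{Re}\sum_i\langle(WZ)_ia_i\rangle\Big|\le\lambda\sqrt{nN}.$$
Eq. 1 then gives $\mathcal G\le\sqrt{\gamma\lambda^2n\mathcal G/2}+cn/2$, so $\mathcal G\le\gamma\lambda^2n/2+cn$.

We also have $\mathcal G\le2n/\gamma$. Applying $\min(s/2,2/s)\le\frac52s/(1+s^2)$ at $s=\gamma\lambda$ gives the upper bound in Eq. 4. Stationarity has not been used.

### A.2 A rotation-invariant identity

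For each ordered pair $i\ne k$, define a vector $r$ by $r_j=A_{ij}-A_{kj}$ for $j\ne i,k$, and $r_i=r_k=0$. Write $\sum'=\frac1{2n}\sum_{i\ne k}$. For a real vector $y$,
$$r\cdot y=(Wy)_i-(Wy)_k+W_{ik}(y_i-y_k).$$
Now $\sum'(y_i-y_k)^2\le|y|^2$ and $|W_{ik}|\le1$. Minkowski's inequality gives the first of
$$\sum{}'(r\cdot y)^2\le\lambda^2|y|^2,\qquad|r|^2\le2\lambda^2,\qquad\sum{}'|r|^2=w.\tag{9}$$
The second holds because $r$ is a restriction of the difference of two rows of $W$. The third is a direct count.

On the spins $i,k$ define
$$C=Y_iX_k-X_iY_k,\qquad R=X_iX_k+Y_iY_k,\qquad\alpha=a_iX_k-X_ia_k.$$
On the remaining spins define
$$b=\sum_jr_ja_j,\qquad u=b+b^\dagger=\sum_jr_jZ_j,\qquad\xi=[b,b^\dagger]=\sum_jr_j^2X_j.$$

The operator $C=\mathrm i(\alpha-\alpha^\dagger)$ commutes with $Z_i+Z_k$, and hence with $Z_iZ_k$. Eq. 2 gives
$$\delta C=\alpha+\alpha^\dagger+\gamma Ru,\qquad\delta u=-\mathrm i(b-b^\dagger).$$
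Using $u^2=\xi+ub+b^\dagger u$, we obtain
$$\delta(Cu)=\gamma R\xi+\gamma(Rub+\text{h.c.})+2(b\alpha+\text{h.c.}).\tag{10}$$

### A.3 The lower bound

In the $X$ eigenbasis, $R+3(P_i+P_k)$ splits into the blocks
$$\begin{pmatrix}1&-1\\-1&7\end{pmatrix},\qquad\begin{pmatrix}2&1\\1&2\end{pmatrix}.$$
Its least eigenvalue is $4-\sqrt{10}>0.837$. Since $\|R\|=2$, we also have $RX_j\ge R-4P_j$ for $j\ne i,k$. By Eq. 9, $\sum'r_j^2\le\lambda^2$ and $\sum'|r|^2\langle P_i+P_k\rangle\le2\lambda^2N$. Therefore
$$\sum{}'\langle R\xi\rangle\ge0.837\,w-10\lambda^2N.$$

Put $\|O\|_*^2=\sum'\langle O^\dagger O\rangle$ and $s=\sqrt{w+\lambda^2N}$. Eqs. 3 and 9, with $\alpha^\dagger\alpha\le2(P_i+P_k)$, give
$$\|b\|_*\le\lambda\sqrt N,\qquad\|b^\dagger\|_*\le s,\qquad\|u\|_*\le\lambda\sqrt N+s,\qquad\|\alpha\|_*\le\sqrt{2N}.$$

In a steady state $\sum'\langle\delta(Cu)\rangle=0$. For a time average, note that $|\sum'\langle Cu\rangle|\le\sqrt{2n}\cdot\lambda\sqrt n$ in any state, and that $2\delta$ is the time derivative. Hence
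$$\Big|\sum{}'\langle\delta(Cu)\rangle\Big|\le\sqrt2\,\lambda n/T\le0.036\,\gamma w.$$

In either case, summing Eq. 10 and applying Cauchy–Schwarz yields
$$0.8\,w-10\lambda^2N\le4\lambda\sqrt N\,(\lambda\sqrt N+s)+4\sqrt{2N}\,s/\gamma.$$
Insert $4\lambda\sqrt Ns\le0.2s^2+20\lambda^2N$ and $4\sqrt{2N}s/\gamma\le0.2s^2+40N/\gamma^2$. This leaves
$$0.4\,w\le(34.4\lambda^2+40/\gamma^2)N.$$
So $N\ge\gamma^2w/[100(1+\gamma^2\lambda^2)]$, and Eq. 1 completes the proof.

## B Details for the weak-coupling limit

We start from an identity used by Hastings [3]:
$$\delta\sum_iY_ih_i=Z^TAZ-Y^TAY+\gamma\sum_iX_ih_i^2.$$
Since $Z^TAZ+Y^TAY=4\sum_{ij}A_{ij}a_i^\dagger a_j$, a steady state obeys
$$4\mathcal G+4\sum_{ij}A_{ij}\langle a_i^\dagger a_j\rangle=\gamma\sum_i\langle X_ih_i^2\rangle.\tag{11}$$
The sum on the left is at most $\Lambda N$ in magnitude.

With $b_i=\sum_jA_{ij}a_j$,
$$X_ih_i^2=\sum_jA_{ij}^2X_iX_j+(X_ih_ib_i+\text{h.c.}).$$
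Let $y=\Lambda\sqrt N$. As in Appendix A, $\sum_i\langle b_i^\dagger b_i\rangle\le y^2$ and $(\sum_i\langle h_i^2\rangle)^{1/2}\le2y+\sqrt{2\kappa_2}$. Using $0\le1-X_iX_j\le2P_i+2P_j$, we find
$$\Big|\sum_i\langle X_ih_i^2\rangle-2\kappa_2\Big|\le8y^2+2y\sqrt{2\kappa_2}.$$

Write $\mathcal G=z\gamma\kappa_2/2$ and $s=\gamma\Lambda$, so that $y^2=zs^2\kappa_2/4$. Eq. 11 gives
$$|z-1|\le zs/2+zs^2+s\sqrt{z/2}.$$
For $s\le1/4$ this forces $z<3/2$. Substituting that bound back gives $|z-1|\le2s$.

## C Details for the distance from the optimum

Let $L=\Lambda/\eta$. Since $E_*\le\Lambda n/2$, we have $L>4$. Let $B_i$ project onto $Z_ih_i\ge\eta$, and put $\rho=\frac1n\sum_i\langle B_i\rangle$.

Given a configuration with $m$ such spins, flip each of them independently with probability $\eta/(2\Lambda)$. The mean change in $H_p$ is at most $m[-\eta^2/\Lambda+\eta^2/(2\Lambda)]$. The energy cannot fall below $-E_*$, so
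$$E_*-\mathcal G\ge n\eta\rho/(2L).\tag{12}$$

We may assume $E_*-\mathcal G<n\eta/2$, as otherwise there is nothing to prove. Then $2\mathcal G/n>2+3\eta$, and Eq. 1 gives $\gamma\le2/\eta$. Also $\frac1n\sum_i\langle|h_i|\rangle>2+3\eta$ and $\frac1n\sum_i\langle h_i^2\rangle\le\Lambda^2$. By Cauchy–Schwarz, the probability that $|h_i|\ge2+2\eta$, averaged over $i$, is at least $L^{-2}$.

Take an odd, non-decreasing function $f$ that vanishes on $[0,2+\eta]$ and equals one on $[2+2\eta,\infty)$. Joining two parabolas, we can arrange that $|f'|\le2/\eta$ and that $f'$ is $4/\eta^2$-Lipschitz. Since $-Z_if(h_i)\ge|f(h_i)|-2B_i$,
$$-\frac1n\sum_i\langle Z_if(h_i)\rangle\ge L^{-2}-2\rho.$$

Stationarity of $Y_if(h_i)$ gives $-\langle Z_if(h_i)\rangle=\langle O_i\rangle$, where
$$O_i=\gamma X_ih_if(h_i)+Y_i\,\delta f(h_i).$$
This Hermitian operator flips spin $i$. It only connects configurations in which $h_i$ has the same sign and magnitude at least $\eta$. Exactly one of two such configurations satisfies $B_i=1$. Hence $O_i=B_iO_i+O_iB_i$, and $|\langle O_i\rangle|\le2\sqrt{\langle B_i\rangle\langle O_i^2\rangle}$.

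Taylor expansion of $[X_j,f(h_i)]=X_j[f(h_i)-f(h_i-2A_{ij}Z_j)]$, followed by taking the adjoint, gives
$$\delta f(h_i)=-f'(h_i)\sum_jA_{ij}Y_j+\mathcal E_i,\qquad\|\mathcal E_i\|\le\frac4{\eta^2}\sum_jA_{ij}^2\le4L^2.$$
By Eq. 3,
$$\Big(\frac1n\sum_i\langle O_i^2\rangle\Big)^{1/2}\le\gamma\Lambda+2L+4L^2\le4L+4L^2.$$

Combining these bounds,
$$L^{-2}\le2\rho+2\sqrt\rho\,(4L+4L^2)\le11L^2\sqrt\rho.$$
Thus $\rho\ge1/(121L^8)$, and Eq. 12 proves Result 3.

## D Derivation of Eq. 6

Let $x=\frac1n\sum_i\langle X_i\rangle$, so that the hypothesis reads $x+q\le1$. The function $\ln\operatorname{Tr}e^{-\beta H}$ is strictly convex in $\gamma$, with zero slope at $\gamma=0$. Hence $q>0$.

Let $\rho_l$ be the Gibbs weights of the eigenstates $|l\rangle$. Define a probability measure $\nu_Z$ by placing mass $\frac1n\sum_i\rho_l|\langle m|Z_i|l\rangle|^2$ at $u=(E_m-E_l)/2$. Define $\nu_Y$ in the same way. Eq. 2 gives $\nu_Y=u^2\nu_Z$, and
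$$[Z_i,[H,Z_i]]=4X_i,\qquad[Y_i,[H,Y_i]]=4X_i-4\gamma Z_ih_i.$$
The first moments of $\nu_Z$ and $\nu_Y$ are therefore $x$ and $x+2q$.

The mass at $-u$ is $e^{-2\beta u}$ times the mass at $u$, so
$$x=\int\frac{\tanh\beta u}u\,d\nu_Y,\qquad x+2q=\int u\tanh(\beta u)\,d\nu_Y.\tag{13}$$
In particular $0<x\le\beta$, and so $q<1$.

The function $F$ defined by $F(y\tanh y)=\tanh(y)/y$ is convex [14]. Choose $y>0$ with $y\tanh y=\beta(x+2q)$. Jensen's inequality gives $x\ge\beta\tanh(y)/y$. Consequently,
$$\tanh^2y\le x(x+2q)=(x+q)^2-q^2\le1-q^2.$$
So $y\le t:=\operatorname{arcsech}q$. Since $y\coth y$ is increasing,
$$\beta\le xy\coth y\le(1-q)\,t\coth t=t\tanh(t/2),\tag{14}$$
which is Eq. 6.

## E Details for the thermodynamic limit

### E.1 The one-spin problem

For any two paths, $\|s\otimes s-s'\otimes s'\|_2\le\sqrt2\beta$. The derivative of the right-hand side of Eq. 7 with respect to $K$ is $g^2/2$ times the covariance of $s\otimes s$. This covariance has norm at most $(\sqrt2\beta)^2/4$. The map is therefore a contraction with constant $g^2\beta^2/4$.

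Uniqueness makes $K$ translation invariant. After rescaling time to $[0,1]$, the implicit function theorem shows that $K$ and $\phi$ are analytic in $(\beta,g)$. Eq. 7 says that the expression defining $\phi$ is stationary in $K$, so
$$\partial_g\phi=\frac{g\beta}2\int_0^\beta K^2\,d\tau.\tag{15}$$

For $K\ge0$, time discretisation expresses $\mu_K$ as a limit of zero-field Ising ferromagnets with pair couplings. We use two standard facts about these.

First, correlations are non-negative and increase with the couplings [23]. Iterating Eq. 7 from zero then gives
$$K(\tau)\ge K_0(\tau):=\frac{\cosh(\beta-2\tau)}{\cosh\beta}\ge e^{-2\tau},\qquad0\le\tau\le\beta.\tag{16}$$
Thus $K$ has operator norm $\chi$, and its trace is $\beta$.

Second, even correlations are bounded by their Wick sums [24]. Expanding the exponential gives
$$\mathbb E_{\mu_K}e^{(f,s)}\le e^{(|f|,K|f|)/2}\le e^{\chi(f,f)/2}.\tag{17}$$

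### E.2 The free energy of the SK model

Assume $\beta g<2$ and $g\chi<1$. Let $\mathcal Z$ be the partition function of $H_d+\frac g{\sqrt n}\sum_{i<j}J_{ij}Z_iZ_j$, with independent standard Gaussian $J_{ij}$. We show that $\frac1n\ln\mathcal Z\to\phi$.

The path integral gives $\mathcal Z=\int e^U\,d\mu_0^{\otimes n}$, where $U=-\frac g{\sqrt n}\sum_{i<j}J_{ij}(s_i,s_j)$. With $Q=\frac1n\sum_is_i\otimes s_i$, the variance of $U$ over the couplings is $\frac{g^2}2(n\|Q\|_2^2-\beta^2)$. Writing $\mu=\mu_K^{\otimes n}$ and completing the square,
$$\mathcal Z=e^{n\phi-g^2\beta^2/4}\;\mathbb E_\mu\!\left[e^{U-\frac12\operatorname{Var}U}\,e^{ng^2\|Q-K\|_2^2/4}\right].\tag{18}$$

**Upper bound.** We have $\mathbb E_\mu\|Q-K\|_2\le\beta/\sqrt n$, and changing one path moves $Q$ by at most $\sqrt2\beta/n$. McDiarmid's inequality gives
$$\mu\big(\|Q-K\|_2\ge\beta/\sqrt n+r\big)\le e^{-nr^2/\beta^2}.$$
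Since $g^2/4<1/\beta^2$, it follows that $\mathbb E_J\mathcal Z=O(e^{n\phi})$. For fixed $r>0$, paths with $\|Q-K\|_2>r$ contribute exponentially less than $e^{n\phi}$.

**Lower bound.** Let $\mathcal A$ be the event $\|Q-K\|_2\le n^{-1/4}$, and put $\tilde{\mathcal Z}=\mathbb E_\mu[1_{\mathcal A}e^{U-\frac12\operatorname{Var}U}]$. Then $\mathbb E_J\tilde{\mathcal Z}\to1$. With an independent replica $s'$ and $B_{ij}=(s_i',s_j')/n$,
$$\mathbb E_J\tilde{\mathcal Z}^2\le\mathbb E_{\mu\otimes\mu}\Big[1_{\mathcal A}1_{\mathcal A'}\exp\Big(\frac{g^2}2\sum_{i,j}B_{ij}(s_i,s_j)\Big)\Big].$$
The matrix $B$ is positive semidefinite with trace $\beta$. Its non-zero eigenvalues are those of $Q'$, so $\|B\|\le\chi+n^{-1/4}$ on $\mathcal A'$.

Let $\Pi$ project onto the top $\ell$ eigenfunctions of $K$, and split each $s_i$ into $\Pi s_i$ and $(1-\Pi)s_i$. On $\mathcal A$, the second parts contribute at most
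$$\frac{g^2}2\|B\|\,n\big(\beta-\operatorname{Tr}\Pi K+\sqrt\ell\,n^{-1/4}\big)$$
to the exponent.

For the first parts, drop $1_{\mathcal A}$, linearise the exponent with $\ell$ independent Gaussian vectors of covariance $B$, and apply Eq. 17. The average over $s$ is at most
$$\det(I-g^2\chi B)^{-\ell/2}\le\exp\frac{\ell g^2\chi\beta}{2(1-g^2\chi\|B\|)}.$$
This stays bounded as $n\to\infty$ because $g\chi<1$. Letting $n\to\infty$ and then $\ell\to\infty$ gives $\mathbb E_J\tilde{\mathcal Z}^2\le e^{o(n)}$.

By the Paley–Zygmund inequality and Eq. 18, $\ln\mathcal Z\ge n\phi-O(1)$ with probability at least $e^{-o(n)}$. As a function of $J$, $\ln\mathcal Z$ is $\beta g\sqrt{n/2}$-Lipschitz. Gaussian concentration and the upper bound now give $\frac1n\ln\mathcal Z\to\phi$, in mean and in probability. Comparing with the upper bound also shows that $Q\to K$ under the Gibbs path measure.

### E.3 From the SK model to binomial graphs

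Write
$$\gamma H_p=\sum_{i<j}\gamma(A_{ij}-p)Z_iZ_j+\frac{\gamma p}2(M^2-n).$$
The couplings $\gamma(A_{ij}-p)$ have mean zero and variance $g^2/n$. Replace them one at a time by $gJ_{ij}/\sqrt n$, in the spirit of the universality result of [25].

A third derivative of the log-partition function in one coupling is the third cumulant of a path variable bounded by $\beta$. The expected log-partition function therefore changes by $O(n/\sigma+\sqrt n)=o(n)$.

It remains to remove the last term. Since $M^2\ge0$, this term raises the log-partition function by at most $\beta\gamma pn/2=o(n)$. By Jensen's inequality, it lowers it by at most $\frac12\beta\gamma p\langle M^2-n\rangle_{\rm SK}$. The latter has mean zero, because reversing the signs of all couplings at $i$ reverses $\langle Z_iZ_j\rangle_{\rm SK}$.

The Efron–Stein inequality bounds the variance of the log-partition function by $O(n)$. Hence $\frac1n\ln\operatorname{Tr}e^{-\beta H}\to\phi$ in probability on the open set
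$$\mathcal R=\{\beta g<2,\ g\chi<1\}.$$

These functions are convex in $(\beta,\beta g)$, so their gradients converge locally uniformly. By Eq. 15,
$$-\frac{\langle H\rangle}n\to\partial_\beta\phi,\qquad\frac{\gamma\mathcal G}n\to q:=\frac{g^2}2\int_0^\beta K^2\,d\tau.\tag{19}$$

### E.4 Reaching the energy of the walk

Fix $g$. Let $(0,\beta_1)$ be the largest interval on which $(\beta,g)\in\mathcal R$ and $\partial_\beta\phi<1$. It is non-empty, because $\chi\le\beta$ and $\phi=\ln2+O(\beta^2)$ is convex.

On this interval Result 4 applies with high probability, so Eq. 14 holds for the limiting $q=\operatorname{sech}t$. Put $r=e^{-t}$. Then $q\le2r$ and $\beta\le t(1-r)/(1+r)\le te^{-2r}$. Maximising each bracket separately,
$$2q\beta\le4\,(te^{-t/2})(r^{1/2}e^{-2r})\le4e^{-3/2}<0.9,$$
$$4q\beta^2\le8\,(t^2e^{-2t/3})(r^{1/3}e^{-4r})\le72e^{-2}(12e)^{-1/3}<3.06.$$

Cauchy–Schwarz and Eq. 19 give
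$$g^2\chi^2\le g^2\beta\int_0^\beta K^2\,d\tau=2q\beta<0.9.$$
Eq. 16 and the symmetry $K(\tau)=K(\beta-\tau)$ give $\int_0^\beta K^2\ge\frac12(1-e^{-2\beta})\ge\beta/(1+2\beta)$. Therefore
$$g^2\beta^2=\frac{2q\beta^2}{\int_0^\beta K^2}\le2q\beta+4q\beta^2<3.96.$$

Both bounds keep $(\beta_1,g)$ strictly inside $\mathcal R$. The interval can thus only end because $\partial_\beta\phi(\beta_1,g)=1$.

The function $\partial_\beta\phi$ is analytic, non-decreasing and not constant, so it crosses one strictly at $\beta_1$. By Eq. 19, the inverse temperature of the thermal state converges to $\beta(g)=\beta_1$, and $\mathcal G/(n\sigma)\to q/g$. This proves Result 5.

## F Details for the best coupling

Throughout, $\beta=\beta(g)$, $q=g\epsilon$ and $x=1-q$.

**The two limits.** Apply Result 2 to the couplings $J_{ij}/\sqrt n$, for which $\Lambda\to2$ and $\kappa_2/n\to1/2$. This gives $|\epsilon-g/4|\le g^2$ for $g<1/8$. Eq. 13 gives $0\le x\le\beta<2/g$, which is the bound on $g\epsilon$.

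**A lower bound.** Take $g=3/2$. If $\beta\le1/2$, then $q\ge1/2$. Otherwise use
$$\int_0^\beta K^2\ge\int_0^\beta K_0^2=\tfrac12(\beta\operatorname{sech}^2\beta+\tanh\beta).$$
The last expression rises and then falls to $1/2$, so it exceeds $0.427$ for $\beta\ge1/2$. Eq. 19 gives $q>0.48$. In both cases $\epsilon>0.32$.

**An upper bound.** For the SK model, the Gibbs average of $Q$ is the kernel $K_n(\tau)=\int e^{-2u\tau}d\nu_Z$. By Appendix E.2 it converges to $K$ in $L^2$.

The function $K_n$ is convex and symmetric about $\beta/2$, with $K_n(0)=1$ and $K_n'(0)\to-2x$. Its second derivative $4\int e^{-2u\tau}d\nu_Y$ is convex and equals $4$ at both endpoints, so it is at most $4$. With $k=1-x^2/2$, it follows that
$$K(\tau)\le k+2(x/2-\tau)_+^2\qquad\text{for }0\le\tau\le\beta/2.$$
Integrating,
$$\int_0^\beta K^2\le\beta k^2+\frac{kx^3}3+\frac{x^5}{20}.$$

The classical inequality of Lazarević, $(\sinh t/t)^3\ge\cosh t$, turns Eq. 14 into $\beta\le xq^{-2/3}$. Since $\epsilon^2=\frac q2\int_0^\beta K^2$, we obtain $\epsilon^2\le f_1(x)+f_2(x)$, where
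$$f_1=\tfrac12x(1-x)^{1/3}(1-x^2/2)^2,\qquad f_2=\tfrac16(1-x)x^3(1-0.35x^2).$$

Both functions are log-concave on $(0,1)$. The derivative of $\ln f_1$ is positive at $0.52$ and lies in $(-0.015,0)$ at $0.525$. Since $f_1(0.525)<0.15226$, we have $f_1<0.1523$ everywhere. There are two cases.

- For $x\le0.6$, $f_2$ is increasing, so $f_2\le f_2(0.6)<0.0126$.
- For $x\ge0.6$, we have $f_1\le f_1(0.6)<0.1487$ and $f_2\le\frac16\cdot\frac{27}{256}\cdot0.874<0.0154$.

In both cases $\epsilon^2<0.165$, so $\sup_g\epsilon(g)<0.407$. This completes the proof of Result 6.
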